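\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FL}{\mathrm{FL}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}

\title{Fixed sublattices and multiple intersections\\ in free lattices}
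\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the finite generation of fixed sublattices, and of intersections of sublattices, in free lattices. DeMeo and Freese asked whether the fixed sublattice of a proper self-embedding of $\FL(3)$ is always generated by three elements, or at least finitely generated. We answer both parts in the negative, and we show exactly when they fail: the fixed sublattice is generated by at most three elements, except in one explicit situation, where it is not finitely generated.

Periodic points behave better. The periodic sublattice of a self-embedding of $\FL(n)$ needs at most $n$ generators whenever it is finitely generated, and it is finitely generated for every self-embedding if and only if $n\leq 3$.

We also show that free lattices of rank at least three fail the Howson property in every possible way: any pattern of finitely generated and non-finitely generated intersections of $k$ sublattices occurs in $\FL(3)$. Nevertheless, we give an algorithm which decides whether an intersection of finitely many finitely generated sublattices is finitely generated and, if so, computes generators for it.
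\end{abstract}

\section{Introduction}

Two classical finiteness theorems govern the subgroups of a free group $F_n$. Howson \cite{Ho} proved that finitely generated subgroups have finitely generated intersections. Bestvina and Handel \cite{BH} proved that the fixed subgroup of an automorphism has rank at most $n$, and Imrich and Turner \cite{IT} extended this bound to endomorphisms. It is natural to look for counterparts of these results in the free lattices $\FL(n)$, whose structure theory goes back to Whitman \cite{W1,W2}; see the monograph \cite{FJN}.

A \emph{self-embedding} of a lattice is an injective endomorphism $\theta$, and it is \emph{proper} if it is not onto. We write $\Fix(\theta)$ and $\Per(\theta)$ for its sublattices of fixed and of periodic points. Fixed sublattices of proper self-embeddings of $\FL(3)$ are the central tool in the solution by DeMeo and Freese \cite{DF} of Dean's problem on ascending chains of copies of $\FL(3)$. They show that such a sublattice can be large enough to contain a copy of $\FL(3)$; see \cite[Theorem D]{DF}, where an independent construction by Lupini is also reported. They leave the following question open, and they ask what else can be said about $\Fix(\theta)$ and $\Per(\theta)$.

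\begin{que}[DeMeo--Freese, {\cite[Section 11]{DF}}]\label{q:DF}
Is the fixed sublattice of a proper self-embedding of $\FL(3)$ generated by three elements, or at least finitely generated?
\end{que}

We begin with a counterexample. Recall that the generators of a free lattice are join prime and meet prime, and that free lattices satisfy Whitman's condition:
\begin{equation}\tag{W}
\textstyle\bigwedge_i v_i\leq \bigvee_j w_j\quad\Longrightarrow\quad \text{some } v_i\leq \bigvee_j w_j,\ \text{ or }\ \bigwedge_i v_i\leq\text{ some } w_j .
\end{equation}
In $\FL(3)=\FL(x,y,z)$, put $g_k=x$ for odd $k$ and $g_k=z$ for even $k$, and define
\begin{equation}\label{eq:ek}
m=(x\vee y)\wedge(x\vee z)\wedge(y\vee z),\qquad u_1=x,\qquad e_k=u_k\wedge(y\vee g_{k+1}),\qquad u_{k+1}=g_{k+1}\vee e_k .
\end{equation}
Thus $e_1=x\wedge(y\vee z)$, $e_2=(z\vee e_1)\wedge(x\vee y)$, $e_3=(x\vee e_2)\wedge(y\vee z)$, and so on. By induction, $e_1\leq e_2\leq\cdots\leq m$. Let $e'_k$ be obtained from $e_k$ by interchanging $y$ and $z$; note that $e_1'=e_1$.

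\begin{prop}\label{prop:example}
If an endomorphism $\theta$ of $\FL(3)$ fixes $x$ and interchanges $y\vee e_1$ with $z\vee e_1$, then $\Fix(\theta)$ is not finitely generated. One such endomorphism is the proper self-embedding
\[
x\mapsto x,\qquad y\mapsto z\vee(x\wedge y),\qquad z\mapsto y\vee(x\wedge z).
\]
\end{prop}

\begin{proof}
No generator is below $m$. For $k\geq2$, the element $e_k$ is above $x\wedge y$, $x\wedge z$ and $y\wedge z$, so it is below no generator. Hence, by (W), for $k\geq 2$, every generator $g\neq g_k$, and every $v\leq m$,
\begin{equation}\label{eq:drop}
e_k\leq g\vee v\quad\Longrightarrow\quad e_k\leq v .
\end{equation}
We have $e_2\not\leq e_1$. If $e_{k+1}\leq e_k\leq g_k\vee e_{k-1}$ with $k\geq 2$, then \eqref{eq:drop} gives $e_k\leq e_{k+1}\leq e_{k-1}$. So the chain $(e_k)$ is strictly increasing. Similarly, for $j\geq 2$ the element $e'_j$ is below $x\vee e'_{j-1}$ or $y\vee e'_{j-1}$, so $e_2\leq e_j'$ would imply $e_2\leq e'_{j-1}$. Therefore $e_k\not\leq e'_j$, and symmetrically $e'_k\not\leq e_j$, for all $k\geq2$ and $j\geq1$.

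The map $\theta$ interchanges $x\vee y$ with $x\vee z$, and it fixes $y\vee z$ and $e_1$. By induction it interchanges $e_k$ with $e'_k$. So $w_k=e_k\vee e'_k$ lies in $\Fix(\theta)$. Let $k\geq 2$. Being a join of two incomparable elements, $w_k$ is meet irreducible, by (W). Suppose that $w_k\geq e_k$ is written as $p\vee q$. Neither $u_k$ nor $y\vee g_{k+1}$ is below $w_k\leq m$, so (W) gives, say, $e_k\leq p$. This has two consequences. First, if $p\in\Fix(\theta)$ then also $e'_k\leq p$, and $p=w_k$; thus $w_k$ is join irreducible in $\Fix(\theta)$. Second, $w_k\neq e_j\vee e'_j$ for $j<k$. So $\Fix(\theta)$ has infinitely many doubly irreducible elements, and every generating set contains all of them.

For the last assertion, put $b=z\vee(x\wedge y)$ and $c=y\vee(x\wedge z)$. We check Whitman's criterion (F2) below for $x,b,c$. Their pairwise joins are the pairwise joins of the generators, so none of the three is below the join of the other two. Also $b\wedge c\geq y\wedge z$ is not below $x$. By (W), $x\wedge b\leq c$ would give $x\leq c$, $b\leq c$, $x\wedge b\leq y$ or $x\wedge b\leq x\wedge z$. The first two fail because $c\leq x\vee y$ and $c\leq y\vee z$. The last two fail because $x\wedge b$ is above both $x\wedge z$ and $x\wedge y$. Symmetrically, $x\wedge c\not\leq b$. So the substitution is injective. It is not onto, since the doubly irreducible element $y$ is none of $x,b,c$. Finally, it fixes $e_1$, which is above $x\wedge y$ and $x\wedge z$, so it interchanges $y\vee e_1$ with $z\vee e_1$.
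\end{proof}

Our main result says that this is the only way in which Question~\ref{q:DF} can fail.

\begin{thm}\label{thm:main}
Let $\theta$ be a proper self-embedding of $\FL(3)$. Then $\Per(\theta)$ is generated by at most three elements. So is $\Fix(\theta)$, unless, up to duality and renaming the generators, $\theta$ fixes $x$ and interchanges $y\vee e_1$ with $z\vee e_1$. In that case $\Fix(\theta)$ is not finitely generated.
\end{thm}

We treat fixed sublattices and intersections together, because in both cases canonical forms of elements can leave the sublattice only in a controlled way. In Section~\ref{sec:int} we turn this into a criterion for finite generation (Theorem~\ref{thm:criterion}), and we use it to solve the following problem, the lattice version of one solved by Delgado, Roy and Ventura \cite{DRV} for free times free-abelian groups.

\begin{defn}
The \emph{multiple intersection problem} for $\FL(n)$ asks, given finite generating sets for sublattices $H_1,\dots,H_k$, whether $H_1\cap\dots\cap H_k$ is finitely generated and, if so, for a finite generating set.
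\end{defn}

Both answers do occur. In Section~\ref{sec:conf} we show that two retracts of $\FL(4)$ can have an intersection which is not finitely generated, whereas in free groups an intersection of retracts is a retract \cite{Be}. More generally, every intersection configuration in the sense of \cite{DRV} is realizable in $\FL(3)$ (Theorem~\ref{thm:saturated}). We know of no earlier treatment of the Howson property for free lattices.

In Section~\ref{sec:per} we prove that a finitely generated periodic sublattice of $\FL(n)$ needs at most $n$ generators, and that finite generation can fail for every $n\geq4$ (Theorem~\ref{thm:per}). Finally, in Section~\ref{sec:three} we give an explicit list containing all periodic sublattices of proper self-embeddings of $\FL(3)$ (Theorem~\ref{thm:list}), and we deduce Theorem~\ref{thm:main}.

\subsection*{General notation and conventions}

Throughout, $X$ is a finite set and $\FL(X)$ is the free lattice on $X$, with least element $0$ and greatest element $1$. An unqualified \emph{generator} is an element of $X$. We write $\gen{G}$ for the sublattice generated by $G$. The empty set counts as a finitely generated sublattice, and we abbreviate `finitely generated' to `f.g.'. A \emph{proper join} is a join reducible element, and dually.

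Besides (W), we use the following standard facts and their duals.
\begin{enumerate}[label=(F\arabic*)]
\item Generators are join prime. In a lattice generated by $s_1,\dots,s_n$, every element is above $s_1$ or below $s_2\vee\dots\vee s_n$ \cite[Lemma 1.4 and Corollary 1.5]{FJN}.
\item Elements $s_1,\dots,s_n$ of a free lattice, $n\geq2$, generate a sublattice freely if and only if none of them is below the join, or above the meet, of the others \cite[Corollary 1.13]{FJN}.
\item Each element $w$ has a unique shortest term, its \emph{canonical form}, which is computable. Its length is the \emph{length} of $w$. Every $w$ is exactly one of a generator, a proper join, or a proper meet. If $w$ is a proper join, its canonical form is the join of its \emph{canonical joinands}. These form an antichain of shorter elements, each a generator or a proper meet. If $w=\bigvee V$, then each canonical joinand is below some element of $V$. No canonical meetand of a canonical joinand of $w$ is below $w$ \cite[Theorems 1.17--1.19]{FJN}.
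\item Any two distinct elements of $\FL(X)$ are separated by a homomorphism into a finite \emph{meet semidistributive} lattice, that is, one in which $a\wedge b=a\wedge c$ implies $a\wedge(b\vee c)=a\wedge b$. This follows from Day's theorem that the splitting lattices, which are finite and semidistributive, generate the variety of all lattices \cite{Day}, \cite[Chapter II]{FJN}.
\item Every $\FL(X)$ embeds in $\FL(3)$ \cite[Theorem 1.28]{FJN}.
\end{enumerate}
For $G\subseteq\FL(X)$, we write $\sub(G)$ for the set of values of the subterms of the canonical forms of the elements of $G$. An endomorphism $\theta$ is \emph{inflationary} if $\theta(g)\geq g$ for every generator $g$. Then $\theta(w)\geq w$ for all $w$, and so $\Per(\theta)=\Fix(\theta)$.

\section{Multiple intersections in free lattices}\label{sec:int}

We start with two standard lemmas, proved here in the form in which we need them.

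\begin{lem}\label{lem:subterm}
Let $u$ be a canonical joinand of $w$. Suppose that a term $t$, evaluated at elements $a_1,\dots,a_r$ of $\FL(X)$, has its value in the interval $[u,w]$. Then either $u$ is the value of a subterm of $t$, or $u\leq a_i\leq w$ for some $a_i$ occurring in $t$. If such an $a_i$ is a generator, then $u=a_i$.
\end{lem}

\begin{proof}
Take a shortest subterm $s$ with value in $[u,w]$. Suppose that $s$ is a join. Its joinands, together with the canonical joinands of $w$ other than $u$, have join $w$. By (F3), $u$ is below a joinand of $s$, contradicting minimality.

Suppose that $s$ is a meet. By minimality, none of its meetands is below $w$. By (W), $s$ is then below a canonical joinand of $w$. This joinand is above $u$, so it is $u$, and $s=u$.

Otherwise $s$ is some $a_i$. If this is a generator, it is below a canonical joinand by (F1), and again $s=u$.
\end{proof}

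\begin{defn}
Let $H$ be a sublattice of $\FL(X)$ and let $c\in\FL(X)$. The \emph{upper closure} $c^H$ is the least element of $H$ above $c$, if there is one. The \emph{lower closure} $c_H$ is defined dually. We say that $c$ is \emph{$H$-bounded} if $c^H$ exists whenever $H$ has an element above $c$, and dually.
\end{defn}

The next lemma belongs to McKenzie's theory of bounded homomorphisms \cite{McK}; see \cite[Chapter II]{FJN}.

\begin{lem}\label{lem:bounded}
If $H=\gen{G}$ with $G$ finite, then every element is $H$-bounded, and closures are computable.
\end{lem}

\begin{proof}
Adjoin to $H$ a top element $\infty$, the value of the empty meet. Put $\lambda(c)=\bigwedge\{a\in G\mid a\geq c\}$. We claim that
\[
g^H=\lambda(g)\quad(g\in X),\qquad (c\vee d)^H=c^H\vee d^H,\qquad (c\wedge d)^H=c^H\wedge d^H\wedge\lambda(c\wedge d).
\]
The second formula is clear. For the third, let $\mu$ be its right-hand side, and consider the elements $h\in H$ for which $h\geq c\wedge d$ implies $h\geq\mu$. They include $G$, they are closed under meets, and they are closed under joins by (W). So they exhaust $H$. The first formula is proved in the same way, using (F1). Lower closures are dual.
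\end{proof}

\begin{defn}
Let $E$ be a finite set with $X\subseteq E\subseteq\FL(X)$. A sublattice $H$ is \emph{$E$-hereditary} if all canonical joinands and meetands of elements of $H$ lie in $H\cup E$.
\end{defn}

An intersection of $E$-hereditary sublattices is $E$-hereditary. Moreover, $\gen{G}$ is $E$-hereditary whenever $\sub(G)\subseteq E$. To see this, apply Lemma~\ref{lem:subterm} to a term in the elements of $G$ and then, if its second alternative occurs, to the canonical form of the element of $G$ which it provides.

\begin{thm}\label{thm:criterion}
An $E$-hereditary sublattice $H$ is f.g.\ if and only if every element of $E$ is $H$-bounded. In this case $H$ is generated by $H\cap X$, the elements $e^H$ with $e\in E\setminus H$ a canonical joinand of an element of $H$, and the elements $e_H$ with $e\in E\setminus H$ a canonical meetand of an element of $H$.
\end{thm}

\begin{proof}
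The condition is necessary by Lemma~\ref{lem:bounded}. Assume that it holds. If $w\in H$ is a proper join and $e\notin H$ is a canonical joinand of $w$, then $e\in E$ and $e\leq e^H\leq w$. So $w$ is a join of shorter elements of $H$ and of listed closures. Proper meets are dual, and induction on length finishes the proof.
\end{proof}

The criterion applies to a multiple intersection directly, without passing through the partial intersections. This matters because the latter need not be finitely generated (Theorem~\ref{thm:saturated}). To make the criterion effective, we have to bound the closures in advance.

\begin{thm}\label{thm:algorithm}
The multiple intersection problem for $\FL(X)$ is algorithmically solvable.
\end{thm}

\begin{proof}
Let $H_i=\gen{G_i}$ and $D=H_1\cap\dots\cap H_k$. Then $D$ is $E$-hereditary for $E=X\cup\sub(G_1\cup\dots\cup G_k)$. Compute a finite set $T=\sub(T)$ containing $E$, $0$, $1$, and all existing closures $e^{H_i}$ and $e_{H_i}$ with $e\in E$.

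The \emph{lower type} of $w$ is $\{s\in T\mid s\leq w\}$, the \emph{upper type} is dual, and the \emph{type} is the pair of them. The lower type of $v\wedge w$ is the intersection of those of $v$ and $w$. The lower type of $v\vee w$ is also computable from those of $v$ and $w$: use (F1) and (W), by induction on the length of $s$. The same holds for upper types.

Let $w=\bigvee(D'\cup E')$, where $D'\subseteq D$ and $E'\subseteq E$ are finite and not both empty. Then
\begin{equation}\label{eq:admissible}
w\in D\iff e^{H_i}\text{ exists and }e^{H_i}\leq w,\ \text{ for all } e\in E' \text{ and all } i.
\end{equation}
Indeed, the right-hand side allows us to replace each $e$ by $e^{H_i}$ in the join. Note that it depends only on $E'$ and the lower type of $w$.

\emph{Step 1: testing a candidate.} By heredity and induction on length, $D$ is the smallest set closed under the joins which satisfy \eqref{eq:admissible} and under the dual meets. Performing these operations on types, of which there are finitely many, we compute the set of types of elements of $D$. In particular, we can decide whether $D$ has an element above a given $e\in E$. Given $d$, we can decide whether $d\in D$, by Lemma~\ref{lem:bounded}. After adding $\sub(\{d\})$ to $T$, we can also decide whether every element of $D$ above $e$ is above $d$. So we can decide whether $d=e^D$.

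\emph{Step 2: bounding the candidates.} Assume that $D$ is f.g. For $w\in D$, let $w^\circ$ be the upper closure in $D$ of the join of the lower type of $w$. Then $w^\circ\leq w$, and these two elements have the same lower type. Call $w$ \emph{reduced} if $w=w^\circ$. There are at most $2^{|T|}$ reduced elements, and they include every $e^D$ with $e\in E$.

For a proper join $v\in D$, let $v^*$ be obtained from its canonical form by replacing each canonical joinand $u\in D$ with $u^\circ$. Then $v^*$ has the same lower type as $v$. So $v^*\in D$ by \eqref{eq:admissible}, and $v^\circ\leq v^*\leq v$. If $v=v^*$, then (F3) shows that all canonical joinands of $v$ lying in $D$ are reduced.

Now let $d$ be reduced. If $d$ is a proper join, then $d=d^*$. Suppose that $d$ is a proper meet, and let $v\in D$ be a canonical meetand of $d$ which is a proper join. Then $d=d^\circ\leq v^\circ\leq v^*\leq v$. By (F3), $d$ is below no canonical joinand of $v$. So (W), applied to $d\leq v^*$, puts a canonical meetand of $d$ below $v^*$. This meetand must be $v$, and hence $v=v^*$.

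Follow a branch of the canonical form of $d$ until it first meets $E$. We have shown that at least every second node is reduced, and the nodes are pairwise distinct. Hence the canonical form of $d$ has depth at most $N=2^{|T|+1}+\delta$, where $\delta$ is the largest depth of the canonical form of an element of $E$.

\emph{Step 3: the algorithm.} There are finitely many elements of depth at most $N$, and we can list them. For each $e\in E$ having an element of $D$ above it, test whether one of them is $e^D$. Do the same for lower closures. If some search fails, then $D$ is not f.g., by Step~2 and its dual. Otherwise, the closures found generate $D$, by Theorem~\ref{thm:criterion}.
\end{proof}

\section{Realizing configurations}\label{sec:conf}

We borrow the following notion from \cite{DRV}, where it is introduced for subgroups.

\begin{defn}
A \emph{$k$-configuration} is a family $\mathcal I$ of nonempty subsets of $\{1,\dots,k\}$. Sublattices $H_1,\dots,H_k$ \emph{realize} $\mathcal I$ if, for every nonempty $J\subseteq\{1,\dots,k\}$, the intersection $H_J=\bigcap_{i\in J}H_i$ fails to be f.g.\ precisely when $J\in\mathcal I$.
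\end{defn}

In a nonabelian free group, the realizable configurations are those compatible with Howson's theorem \cite{DRV}. We show that free lattices impose no restriction at all. As in \cite{DRV}, we deal with each member of $\mathcal I$ on its own set of generators. Our sublattices will be fixed sublattices of inflationary endomorphisms.

\begin{lem}\label{lem:infl}
Let $H$ be the set of common fixed points of a family of inflationary endomorphisms of $\FL(X)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H$ contains all canonical meetands of its elements, and all their canonical joinands other than generators. Hence $H$ is f.g.\ if and only if $g^H$ exists for every $g\in X$.
\item If $c,d\in X$ and both $c^H$ and $d^H$ exist, then every $w\in H$ above $c\wedge d$ is above $c^H\wedge d^H$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\theta$ belong to the family and let $w\in H$. Suppose that $w$ has canonical meetands $w_i$. Since $w=\bigwedge_i\theta(w_i)$, each $w_i$ is above some $\theta(w_j)\geq w_j$. So $j=i$ and $\theta(w_i)=w_i$.

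Suppose that $u$ is a canonical joinand of $w$, with canonical meetands $v_i$. Then $\theta(u)=\bigwedge_i\theta(v_i)\leq w$, and no $\theta(v_i)\geq v_i$ is below $w$, by (F3). By (W), $\theta(u)$ is below a canonical joinand of $w$, which must be $u$. So $\theta(u)=u$. The last assertion follows as in Theorem~\ref{thm:criterion}, because $1\in H$ and no lower closures are needed.

(b) We use induction on the length of $w$. The claim is clear if $w\geq c$ or $w\geq d$, so assume neither holds. Then $w$ is not a generator. If $w$ is a proper meet, apply the induction hypothesis to its canonical meetands. If $w$ is a proper join, then by (W) $c\wedge d$ is below a canonical joinand $u$. This $u$ is not a generator, since it would have to be $c$ or $d$. So $u\in H$, and the induction hypothesis applies to $u$.
\end{proof}

The obstruction to finite generation is a cyclic system of equations without solutions. The length argument below is of the kind used for fixed point free polynomials in \cite[Chapter I]{FJN}.

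\begin{lem}\label{lem:cycle}
Let $r\geq2$, and let $x_j,a_j$, for $j\in\mathbb Z/r\mathbb Z$, be $2r$ distinct generators. No elements $p_j\in\FL(X)$ satisfy $p_j=x_j\vee(a_j\wedge p_{j+1})$ for all $j$.
\end{lem}

\begin{proof}
Suppose that they do, and put $v_j=a_j\wedge p_{j+1}$. We have $x_j\leq p_j\leq x_j\vee a_j$ and $a_j\wedge x_{j+1}\leq v_j\leq a_j$. So $a_j$ and $p_{j+1}$ are incomparable, and so are $x_j$ and $v_j$. Thus $v_j$ is a proper meet and $p_j$ is a proper join.

Neither $a_j$ nor $p_{j+1}$ is below $p_j$. By (W), $v_j$ is below a canonical joinand of $p_j$. By (F3), that joinand is below $x_j$ or $v_j$, so it equals $v_j$.

Next, $v_j\not\leq x_{j+1}$ because $x_{j+1}$ is meet prime, and $v_j\not\leq v_{j+1}$ because $a_j\wedge x_{j+1}\not\leq a_{j+1}$. Applying (W) to $v_j\leq x_{j+1}\vee v_{j+1}$, we find a canonical meetand of $v_j$ below $p_{j+1}$. That meetand is above $a_j$ or $p_{j+1}$, so it equals $p_{j+1}$. Hence $p_{j+1}$ is shorter than $p_j$ for every $j$, which is absurd.
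\end{proof}

\begin{thm}\label{thm:saturated}
Every $k$-configuration is realizable in $\FL(3)$.
\end{thm}

\begin{proof}
The empty configuration is realized by taking every $H_i=\FL(3)$. Otherwise, by (F5), we may work in any $\FL(X)$. For each $I\in\mathcal I$, take a copy $C_I$ of $\mathbb Z/r\mathbb Z$ with $r=\max(2,|I|)$, and a surjection $\ell\colon C_I\to I$. Let $X$ consist of generators $x_j,a_j$, for $j$ in the disjoint union of the $C_I$. For $1\leq i\leq k$, let $\theta_i$ fix every $a_j$ and act on $x_j$, for $j\in C_I$, by
\[
\theta_i(x_j)=\begin{cases}
x_j\vee a_j&\text{if } i\notin I,\\
x_j\vee(a_j\wedge x_{j+1})&\text{if } i=\ell(j),\\
x_j&\text{otherwise.}
\end{cases}
\]
Put $H_i=\Fix(\theta_i)$. Fix a nonempty $J$, write $H=H_J$, and let $j\in C_I$. Note that $a_j\in H$. There are three cases.

\emph{Case 1: $J\not\subseteq I$.} The element $x_j\vee a_j$ lies in $H$, and it equals $\theta_i(x_j)$ for $i\in J\setminus I$. So $x_j^H=x_j\vee a_j$.

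\emph{Case 2: $J\subseteq I$ and $\ell(j)\notin J$.} Then $x_j^H=x_j$.

\emph{Case 3: $J\subseteq I$ and $\ell(j)\in J$.} Suppose that $x_{j+1}^H$ exists. Then $x_j\vee(a_j\wedge x_{j+1}^H)$ is above $\theta_i(x_j)$ for all $i\in J$, so it lies in $H$. Every element of $H$ above $x_j$ is above $\theta_{\ell(j)}(x_j)\geq a_j\wedge x_{j+1}$, and hence above $a_j\wedge x^H_{j+1}$ by Lemma~\ref{lem:infl}(b). Therefore $x_j^H=x_j\vee(a_j\wedge x_{j+1}^H)$.

Suppose that $J\notin\mathcal I$. Then each cycle $C_I$ either falls under Case~1 or contains an index in Case~2, from which we can go backwards around the cycle. So all closures exist, and $H$ is f.g.\ by Lemma~\ref{lem:infl}(a).

Suppose that $J\in\mathcal I$. Then all of $C_J$ falls under Case~3. If $H$ were f.g., the closures $x_j^H$ with $j\in C_J$ would contradict Lemma~\ref{lem:cycle}.
\end{proof}

For $k=2$ and $\mathcal I=\{\{1,2\}\}$, both endomorphisms in this proof are idempotent, and we obtain the following.

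\begin{cor}\label{cor:retracts}
In $\FL(x_1,x_2,a_1,a_2)$, the retracts
\[
\gen{x_1\vee(a_1\wedge x_2),\,x_2,\,a_1,\,a_2}\qquad\text{and}\qquad\gen{x_1,\,x_2\vee(a_2\wedge x_1),\,a_1,\,a_2}
\]
have an intersection which is not f.g. In particular, $\FL(n)$ fails the Howson property for every $n\geq3$.\qed
\end{cor}

\section{Periodic sublattices}\label{sec:per}

Periodic sublattices are hereditary in the strongest sense. The next lemma sharpens the descent lemma of DeMeo and Freese \cite[Lemma 6.11]{DF}, which produces a periodic join or meet of generators.

\begin{lem}\label{lem:per}
For every self-embedding $\theta$ of $\FL(X)$, the sublattice $\Per(\theta)$ is $X$-hereditary. If a non-periodic generator $g$ is a canonical joinand of a periodic element, then $\theta^N(g)\geq g$ for some $N\geq1$; and dually.
\end{lem}

\begin{proof}
Let $w$ be a periodic proper join. Let $P$ and $Q$ be its sets of periodic and of non-periodic canonical joinands. Since $\theta$ is injective, the orbit of a non-periodic element has no repetitions. So some positive power $\varphi$ of $\theta$ fixes all periodic elements of $\sub(\{w\})$, and sends no other element of $\sub(\{w\})$ to a canonical joinand of $w$.

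Apply Lemma~\ref{lem:subterm} to the canonical form of $w$, evaluated at the images of the generators under $\varphi$. Each $u\in Q$ then satisfies $u\leq\varphi(g)\leq w=\varphi(w)$ for some generator $g$, and $g\leq w$ by injectivity. Writing $G=\{g\in X\mid g\leq w\}$, we get $w=\bigvee\varphi(P\cup G)$, and hence $w=\bigvee(P\cup G)$. By (F3), each $u\in Q$ is below some $g\in G$, and then $u=g$ as in Lemma~\ref{lem:subterm}. This and its dual prove heredity.

Now $w=\bigvee\varphi(P\cup Q)$. By (F1), each $g\in Q$ is below $\varphi(\sigma(g))$ for some $\sigma(g)\in Q$. Thus $w=\bigvee\varphi(P\cup\sigma(Q))$, and so $w=\bigvee(P\cup\sigma(Q))$. By (F3), $\sigma(Q)=Q$, so $\sigma$ is a permutation. If $N$ is its order, then $\varphi^N(g)\geq g$ for all $g\in Q$.
\end{proof}

\begin{thm}\label{thm:per}
Let $\theta$ be a self-embedding of $\FL(n)$. If $\Per(\theta)$ is f.g., then it is generated by at most $n$ elements. For every $n\geq4$, there is a proper self-embedding of $\FL(n)$ for which $\Per(\theta)=\Fix(\theta)$ is not f.g.
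\end{thm}

\begin{proof}
A non-periodic generator $g$ cannot be both a canonical joinand and a canonical meetand of periodic elements. Otherwise Lemma~\ref{lem:per} would give $\theta^N(g)\geq g$ and $\theta^M(g)\leq g$, whence $\theta^{NM}(g)=g$. So each generator contributes at most one element to the generating set of Theorem~\ref{thm:criterion}.

For the second claim, let $\theta(x_j)=x_j\vee(a_j\wedge x_{j+1})$ for $j\in\mathbb Z/2\mathbb Z$, and let $\theta$ fix $a_1$, $a_2$ and any further generators. We check (F2). Each $\theta(g)$ is above $g$ and above no other generator, which gives the condition on joins. No generator $g$ is above $\theta(g')$ for $g'\neq g$, and $x_1,x_2$ are above none of the images. By meet primeness, the meet of the images other than $\theta(g)$ is therefore below none of $g,x_1,x_2$. By (W), it is not below $\theta(g)$. So $\theta$ is injective, and it is proper because $x_1$ is not among the images of the generators.

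If $H=\Fix(\theta)$ were f.g., then the argument of Case~3 in Theorem~\ref{thm:saturated} would give $x_j^H=x_j\vee(a_j\wedge x_{j+1}^H)$ for both $j$, contradicting Lemma~\ref{lem:cycle}.
\end{proof}

\section{Characterization for three generators}\label{sec:three}

We now work in $\FL(x,y,z)$, with the notation \eqref{eq:ek}. For an element $w$ and a triple $\bv$ in any lattice, $w(\bv)$ denotes the image of $w$ under the homomorphism sending $(x,y,z)$ to $\bv$. Put $e_\infty=m$, and consider the triples
\[
\bp_k=(x,\ y\vee e_k,\ z\vee e_1)\quad(1\leq k\leq\infty),\qquad \br=(x,\ y\vee m,\ z\vee m),\qquad \bs=(x\vee m,\ y\vee m,\ z\vee m).
\]
Write $\hat y=(x\vee y)\wedge(y\vee z)$, and define $\hat x$ and $\hat z$ symmetrically.

\begin{thm}\label{thm:list}
Let $\theta$ be a proper self-embedding of $\FL(3)$ with at least two periodic points. Then, up to duality and renaming the generators, $\Per(\theta)$ is generated by one of the triples $\bp_k$, $\br$, $\bs$, and $\theta$ permutes the entries of that triple.
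\end{thm}

The plan is to pass to an inflationary power $\varphi$ of $\theta$, and to show that the iterates $\varphi^j(x,y,z)$ converge to one of these triples in every finite meet semidistributive quotient. We need three lemmas. The first concerns the well-known top part of $\FL(3)$.

\begin{lem}\label{lem:top}
The sublattice $\gen{\bs}$ consists of $m$, the entries of $\bs$, the elements $\hat x,\hat y,\hat z$, the pairwise joins of the generators, and $1$. Moreover, $\gen{\br}=\gen{\bs}\cup\{x,e_1\}$. If $b<\hat y$, then $b(\bs)\leq y\vee m$.
\end{lem}

\begin{proof}
We have $m\leq y\vee m\leq\hat y$, $\ \hat y\wedge(x\vee z)=m$ and $\hat x\vee\hat y=x\vee y$, together with the symmetric relations. These give the description of $\gen{\bs}$. For $w\in\gen{\bs}$ we have $x\vee w=(x\vee m)\vee w$ and $x\wedge w\in\{x,e_1\}$, which gives that of $\gen{\br}$.

For the last assertion, note that $b(\bs)\leq\hat y(\bs)=\hat y$, so $b(\bs)\in\{m,\,y\vee m,\,\hat y\}$. It suffices to prove, by induction on a term $w$, that $\hat y\leq w(\bs)$ implies $\hat y\leq w$. For generators the hypothesis never holds: $\hat y\not\leq y\vee m$ by (W), and $y$ is below neither of the other entries of $\bs$. The case of a meet is clear. Let $w=w_1\vee w_2$. By (W), either $\hat y\leq w_i(\bs)$ for some $i$, and we use induction; or $w(\bs)$ is above $x\vee y$ or $y\vee z$. In the latter case so is $w$, because $m$ is above no generator, and hence $w$ and $w(\bs)$ are above the same generators.
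\end{proof}

\begin{lem}\label{lem:SD}
Let $\bv=(\alpha,\beta,\gamma)$ be a triple in a finite meet semidistributive lattice, and put $\mu=m(\bv)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\alpha\wedge\gamma\leq\beta$ and $\alpha\wedge\beta\leq\gamma$, then $e_1(\bv)\leq\beta\wedge\gamma$.
\item If, in addition, $\beta\wedge\gamma\leq\alpha$, then $\mu\leq\alpha\wedge\beta\wedge\gamma$.
\item If $e_2(\bv)\leq\beta$ and $e'_2(\bv)\leq\gamma$, then $\mu\leq\beta\wedge\gamma$.
\item $e_k(\bv)=\mu$ for all large $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $\alpha\wedge\beta=\alpha\wedge\gamma$, this element equals $\alpha\wedge(\beta\vee\gamma)=e_1(\bv)$.

(b) Put $o=\alpha\wedge\beta\wedge\gamma$. By (a) and symmetry, $\mu\wedge\alpha=\mu\wedge\beta=o$. So $\mu=\mu\wedge(\alpha\vee\beta)=o$.

(c) We have $\mu\wedge\gamma\leq e_2(\bv)\leq\beta$, and likewise $\mu\wedge\beta\leq\gamma$. So $\mu\wedge\beta=\mu\wedge\gamma$, and both equal $\mu\wedge(\beta\vee\gamma)=\mu$.

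(d) In $\FL(3)$ we have $m\wedge u_k=e_k$ and $m\leq x\vee z\leq u_k\vee u_{k+1}$. So, once $e_k(\bv)=e_{k+1}(\bv)$, semidistributivity gives $e_k(\bv)=\mu\wedge(u_k\vee u_{k+1})(\bv)=\mu$.
\end{proof}

The third lemma is the key step. It shows that an inequality $b(\bv)\leq\beta$ which does not follow from $e_k(\bv)\leq\beta$ forces the next inequality in the chain.

\begin{lem}\label{lem:step}
Let $1\leq k<\infty$, and let $b\geq y$ satisfy $b(\bp_k)\not\leq y\vee e_k$. Let $\bv=(\alpha,\beta,\gamma)$ be a triple in a meet semidistributive lattice with $e_1(\bv)\leq\gamma$, $e_k(\bv)\leq\beta$ and $b(\bv)\leq\beta$. Then $e_{k+1}(\bv)\leq\beta$.
\end{lem}

\begin{proof}
Put $q=y\vee e_k$. Since all the $e_j$ are below $m$, we have $q\vee u_j=y\vee g_j$. Hence, for all $j\geq1$,
\[
e_j=u_j\wedge(q\vee u_{j+1}),\qquad e_{j+1}=u_{j+1}\wedge(q\vee u_j),\qquad u_{j+2}=u_j\vee e_{j+1}.
\]
For $j\leq k$, let $S_j=\gen{u_j,q,u_{j+1}}$. Its least element is $e_j$, and $S_1=\gen{\bp_k}$.

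We first claim that $S_j\subseteq\{u_j,e_j\}\cup S_{j+1}$ for $j<k$. The right-hand side contains the three generators of $S_j$, so it is enough to see that it is a sublattice. Let $w\in S_{j+1}$. Then $w\geq e_{j+1}\geq e_j$, so $u_j\vee w=u_{j+2}\vee w\in S_{j+1}$. By (F1), either $w\geq u_{j+2}$ or $w\leq q\vee u_{j+1}$, so $u_j\wedge w\in\{u_j,e_j\}$. This proves the claim.

Next, put $o=q\wedge u_{k+1}$ and $\nu=u_{k+1}\wedge(u_k\vee o)$, so that $o\leq\nu$. Consider the subset of $S_k$ formed by $e_k$, $u_k$, the elements in $[o,q]$, and the elements above $\nu$. The last two kinds together are closed under joins and meets. If $w$ is of one of these two kinds, then $u_k\vee w\geq u_k\vee o\geq\nu$, and $u_k\wedge w\in\{u_k,e_k\}$ by (F1). So this subset is a sublattice. It contains $u_k$, $q$ and $u_{k+1}$, and therefore it is all of $S_k$.

The element $b(\bp_k)\in S_1$ is above $y$, whereas all the $u_j$ and $e_j$ are below $x\vee z$. By the two previous paragraphs and the hypothesis on $b$, it follows that $b(\bp_k)\geq\nu$.

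Finally, let $h$ be the homomorphism sending $(x,y,z)$ to $\bv$. By hypothesis it also sends $\bp_k$ to $\bv$. So $h(q)=\beta$ and $h(\nu)\leq b(\bv)\leq\beta$. Thus
\[
h(u_{k+1})\wedge h(u_k\vee o)=h(o)=h(u_{k+1})\wedge\beta .
\]
By semidistributivity, $e_{k+1}(\bv)=h(u_{k+1})\wedge(h(u_k)\vee\beta)=h(o)\leq\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
\emph{Step 1: an inflationary power.} This reduction is essentially in \cite{DF}; we include the argument. Since $\Per(\theta)$ has two elements, it has one which is not a generator. By Lemma~\ref{lem:per}, a shortest such element is a join or a meet of generators, and by duality we may assume it is a join. If a power $\psi$ of $\theta$ fixes $x\vee y$, then $\psi(z)\not\leq x\vee y$ by injectivity, so $\psi(z)\geq z$ and $\psi(1)=1$. So in every case $1$ is periodic, and hence $\theta(1)=1$.

Each generator is therefore below one of $\theta(x),\theta(y),\theta(z)$, and no two of these have join $1$. It follows that there is a permutation $\pi$ of $\{x,y,z\}$ such that $\pi(g)$ is the only generator below $\theta(g)$. The same applies to $\varphi=\theta^6$, whose permutation is trivial. So $\varphi$ is inflationary, $\Per(\theta)=\Fix(\varphi)$, and $g\leq\varphi(g)\leq\hat g$ for every generator $g$. Then $\varphi$ fixes all joins of generators, and hence each $\hat g$. By injectivity, $\varphi(g)<\hat g$.

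If $\varphi$ moves $y$, then $\varphi(y)\geq x\wedge z$ by (F1), and similarly for the other generators. As $\theta$ is proper, $\varphi$ moves some generator. It cannot move $y$ alone, since that would give $\varphi(y)\geq\varphi(x)\wedge\varphi(z)$. So, after renaming, $\varphi$ moves $y$ and $z$.

\emph{Step 2: choosing the triple.} Let $k$ be the least positive integer with $\varphi(y)(\bp_k)\leq y\vee e_k$, or $k=\infty$ if there is none. Define $l$ in the same way, with the roles of $y$ and $z$ interchanged. Define $\bt=(t_x,t_y,t_z)$ by
\[
\bt=\begin{cases}
\bs&\text{if $\varphi$ moves $x$},\\
\br&\text{if $\varphi$ fixes $x$ and $k,l\geq2$},\\
\bp_k&\text{if $\varphi$ fixes $x$ and $l=1$}.
\end{cases}
\]
The remaining case becomes the last one after interchanging the names of $y$ and $z$.

We claim that $\varphi(g)(\bt)\leq t_g$ for each generator $g$. If $t_g=g\vee m$, this follows from Lemma~\ref{lem:top}, since $\bt\leq\bs$ entrywise. It is trivial for the entry $x$, and it is the definition of $k$ for the entry $y\vee e_k$ with $k$ finite. For the entry $z\vee e_1$ of $\bp_k$, we have $\varphi(z)(\bp_1)\leq z\vee e_1$ because $l=1$. Apply to this inequality the endomorphism sending $(x,y,z)$ to $\bp_k$, which fixes $e_1$ and sends $\bp_1$ to $\bp_k$. This proves the claim. By induction, $\varphi^j(g)\leq t_g$ for all $j\geq0$.

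\emph{Step 3: convergence.} Let $h$ be any homomorphism from $\FL(3)$ into a finite meet semidistributive lattice. We show that
\begin{equation}\label{eq:limit}
h(\varphi^j(g))=h(t_g)\qquad\text{for every generator $g$ and all large $j$.}
\end{equation}
The triples $h(\varphi^j(x,y,z))$ increase with $j$, so they stabilize at some $\bv=(\alpha,\beta,\gamma)$. We have $\bv\leq h(\bt)$ by Step~2, and $w(\bv)\geq h(w)$ for every $w$. Moreover,
\[
\varphi(x)(\bv)=\alpha,\qquad\varphi(y)(\bv)=\beta,\qquad\varphi(z)(\bv)=\gamma .
\]
Since $\varphi(y)\geq x\wedge z$ and $\varphi(z)\geq x\wedge y$, Lemma~\ref{lem:SD}(a) gives $e_1(\bv)\leq\beta\wedge\gamma$.

If $\varphi$ moves $x$, then also $\beta\wedge\gamma\leq\alpha$, and Lemma~\ref{lem:SD}(b) gives $\bv\geq h(\bs)$. Otherwise, repeated use of Lemma~\ref{lem:step} with $b=\varphi(y)$ gives $e_j(\bv)\leq\beta$ for all finite $j\leq k$. By Lemma~\ref{lem:SD}(d), we get $e_k(\bv)\leq\beta$ even if $k=\infty$. Hence $\bv\geq h(\bp_k)$. If $k,l\geq2$, then $e_2(\bv)\leq\beta$ and, symmetrically, $e'_2(\bv)\leq\gamma$, so Lemma~\ref{lem:SD}(c) gives $\bv\geq h(\br)$. In all cases $\bv=h(\bt)$, which is \eqref{eq:limit}.

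\emph{Step 4: conclusion.} If $w\in\Fix(\varphi)$, then \eqref{eq:limit} gives $h(w)=h(\varphi^j(w))=h(w(\bt))$ for every $h$ and large $j$. By (F4), $w=w(\bt)\in\gen{\bt}$. Conversely, applying \eqref{eq:limit} to both $h\circ\varphi$ and $h$ gives $h(\varphi(t_g))=h(t_g)$ for every $h$, so $\varphi(t_g)=t_g$. Therefore $\Per(\theta)=\gen{\bt}$.

Since $w=w(\bt)$ for periodic $w$, the element $t_g$ is the least periodic element above $g$. Now $\theta(t_g)$ is periodic and above $\pi(g)$, so $\theta(t_g)\geq t_{\pi(g)}$. Iterating,
\[
t_g=\theta^6(t_g)\geq\theta^5(t_{\pi(g)})\geq\dots\geq t_{\pi^6(g)}=t_g .
\]
All these inequalities are equalities, and injectivity gives $\theta(t_g)=t_{\pi(g)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that there are at least two periodic points. Take $\bt$ and $\pi$ as in the previous proof, so that $\Per(\theta)=\gen{\bt}$ is generated by three elements. If $\pi$ is trivial, then $\Fix(\theta)=\gen{\bt}$. Assume that $\pi$ is nontrivial.

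Suppose first that $\bt=\bs$, and use Lemma~\ref{lem:top}. If $\pi$ is a $3$-cycle, then $\Fix(\theta)=\{m,1\}$. If $\pi$ is a transposition, say of $y$ and $z$, then
\[
\Fix(\theta)=\{m,\ x\vee m,\ \hat x,\ y\vee z,\ 1\}=\gen{x\vee m,\ \hat x,\ y\vee z}.
\]

Suppose now that $\bt\neq\bs$. Then $t_x=x$, while $t_y$ and $t_z$ are proper joins. An embedding sends proper joins to proper joins, so $\pi$ fixes $x$ and interchanges $y$ with $z$. If $\bt=\br$, then Lemma~\ref{lem:top} gives
\[
\Fix(\theta)=\{e_1,\ x,\ m,\ x\vee m,\ \hat x,\ y\vee z,\ 1\}=\gen{x,\ \hat x,\ y\vee z}.
\]
The case $\bt=\bp_k$ with $k\geq2$ is impossible. Indeed, $\theta(g)\geq\pi(g)$ for each generator $g$, so we would have
\[
e'_2\leq\theta(e_2)\leq\theta(y\vee e_k)=z\vee e_1 .
\]
By \eqref{eq:drop}, with $y$ and $z$ interchanged, this gives $e'_2\leq e_1$, which is false.

The only case left is $\bt=\bp_1$, where $\theta$ fixes $x$ and interchanges $y\vee e_1$ with $z\vee e_1$. Here $\Fix(\theta)$ is not f.g., by Proposition~\ref{prop:example}.
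\end{proof}

\begin{rem}
The case $\bt=\bs$ recovers the result of \cite{DF} that an inflationary self-embedding which moves every generator has at most eleven fixed points.

If $\theta$ is an automorphism of $\FL(3)$, then it permutes the generators and $\Per(\theta)=\FL(3)$. Since $\FL(1)$ and $\FL(2)$ are finite, Theorems~\ref{thm:main} and~\ref{thm:per} show that all self-embeddings of $\FL(n)$ have finitely generated periodic sublattices if and only if $n\leq3$.
\end{rem}

\section{Open questions}

We close with three questions suggested by these results. Theorem~\ref{thm:list} gives a list containing all periodic sublattices, but we have not shown that every item occurs.

\begin{que}
For which $k$ with $2\leq k\leq\infty$ is $\gen{\bp_k}$ the periodic sublattice of a proper self-embedding of $\FL(3)$?
\end{que}

\begin{que}
Let $\theta$ be an endomorphism of $\FL(n)$ with $n\geq4$. Is it decidable whether $\Fix(\theta)$ is finitely generated? When it is finitely generated, is the number of generators needed bounded in terms of $n$?
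\end{que}

Theorem~\ref{thm:criterion} bounds the number of generators of a finitely generated intersection by twice the number of subterms involved.

\begin{que}
If $H_1$, $H_2$ and $H_1\cap H_2$ are finitely generated sublattices of a free lattice, is the number of generators needed for $H_1\cap H_2$ bounded in terms of the numbers needed for $H_1$ and $H_2$ alone?
\end{que}

\begin{thebibliography}{99}
\small
\bibitem{Be} G.\,M. Bergman, \emph{Supports of derivations, free factorizations, and ranks of fixed subgroups in free groups}, Trans. Amer. Math. Soc. 351 (1999), 1531--1550.
\bibitem{BH} M. Bestvina and M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992), 1--51.
\bibitem{Day} A. Day, \emph{Splitting lattices generate all lattices}, Algebra Universalis 7 (1977), 163--169.
\bibitem{DRV} J. Delgado, M. Roy and E. Ventura, \emph{Intersection configurations in free and free times free-abelian groups}, arXiv preprint, 2021.
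\bibitem{DF} W. DeMeo and R. Freese, \emph{No free lattice contains an infinite ascending chain of copies of $\FL(3)$}, arXiv:2611.18541, 2026.
\bibitem{FJN} R. Freese, J. Je\v{z}ek and J.\,B. Nation, \emph{Free Lattices}, Mathematical Surveys and Monographs 42, Amer. Math. Soc., 1995.
\bibitem{Ho} A.\,G. Howson, \emph{On the intersection of finitely generated free groups}, J. London Math. Soc. 29 (1954), 428--434.
\bibitem{IT} W. Imrich and E.\,C. Turner, \emph{Endomorphisms of free groups and their fixed points}, Math. Proc. Cambridge Philos. Soc. 105 (1989), 421--422.
\bibitem{McK} R. McKenzie, \emph{Equational bases and nonmodular lattice varieties}, Trans. Amer. Math. Soc. 174 (1972), 1--43.
\bibitem{W1} P.\,M. Whitman, \emph{Free lattices}, Ann. of Math. 42 (1941), 325--330.
\bibitem{W2} P.\,M. Whitman, \emph{Free lattices II}, Ann. of Math. 43 (1942), 104--115.
\end{thebibliography}

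\end{document}
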